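\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\rule{4pt}{7pt}\par\medskip}

\begin{document}

\title{Complete minimal submanifolds with nullity\\ in hyperbolic space:
all dimensions\\ and the sharp curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
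\maketitle

\begin{abstract}
Let $f\colon M^m\to\Hy^n$, $m\geq3$, be a complete minimal submanifold with
index of relative nullity at least $m-2$. We prove that if the Omori-Yau
maximum principle holds on $M^m$, then $f$ is totally geodesic or a
generalized cone over a complete minimal surface. This applies if $f$ is
proper, or if the scalar curvature is at least $-G(r)^2$, where $r$ is the
distance to a point and $G$ is nondecreasing with $\int^\infty1/G=\infty$.
The result was known for $m=3$ and bounded scalar curvature. The integral
condition is optimal: whenever the integral converges, we construct
hypersurfaces of every dimension $m\geq3$ for which the conclusion fails.
The construction also gives complete minimal hypersurfaces of $\R^4$ with
zero Gauss-Kronecker curvature that are not cylinders.
\end{abstract}

At a point where a minimal submanifold $f\colon M^m\to\Q^n_\kappa$ of a
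space form is not totally geodesic, its index of relative nullity $\nu$ is
at most $m-2$. Complete submanifolds with $\nu\geq m-2$ everywhere were
studied by Dajczer, Kasioumis, Savas-Halilaj and Vlachos in \cite{dksv1},
\cite{dksv2} and \cite{dksv3}, for $\kappa=0$, $1$ and $-1$ respectively.
In Euclidean space they showed that the Omori-Yau maximum principle forces
$f$ to be a cylinder over a surface. In hyperbolic space they treated the
case in which $m=3$ and the scalar curvature is bounded from below,
extending results for hypersurfaces in \cite{hsv2} and \cite{sav}, and they
expressed the belief that dimension three is special.

In this paper we classify these submanifolds of $\Hy^n$ in every dimension
under the Omori-Yau maximum principle, and we determine exactly which lower
bounds for the scalar curvature suffice. The submanifolds that occur are
the following ones from \cite{dksv3}.
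\medskip

\noindent{\bf Definition}: Let $\Q^{n-k}\subset\Hy^n$ be a complete umbilical
submanifold that is not totally geodesic. It is called a \emph{sphere}, a
\emph{horosphere} or an \emph{equidistant submanifold} according as its
curvature is positive, zero or negative. The \emph{generalized cone} over a
surface $g\colon L^2\to\Q^{n-k}$ is the map $(x,\xi)\mapsto\exp_{g(x)}\xi$,
where $\xi$ is normal to $\Q^{n-k}$ at $g(x)$, restricted to its regular
points.

\begin{theorem}\label{main}
Let $f\colon M^m\to\Hy^n$, $m\geq3$, be a minimal isometric immersion of a
complete manifold with $\nu\geq m-2$ everywhere. If the Omori-Yau maximum
principle holds on $M^m$, then $f$ is totally geodesic or a generalized cone
over a complete minimal surface in an equidistant submanifold or in a
horosphere.
\end{theorem}

We write $s$ for the scalar curvature and $r$ for the distance in $M^m$ to a
fixed point. Throughout, $G\colon[0,\infty)\to(0,\infty)$ is a smooth
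nondecreasing function.

\begin{corollary}\label{cor}
Let $f\colon M^m\to\Hy^n$, $m\geq3$, be a complete minimal submanifold with
$\nu\geq m-2$ everywhere that is not totally geodesic.
\begin{itemize}
\item[(i)] If $f$ is proper, or if $s\geq-KG(r)^2$ for a constant $K>0$ and
$\int_0^\infty dt/G(t)=\infty$, then $f$ is a generalized cone as in
Theorem \ref{main}.
\item[(ii)] If $s$ is bounded from below, then $f$ is a generalized cone over
a complete minimal surface of bounded Gauss curvature in an equidistant
submanifold.
\end{itemize}
\end{corollary}

The main theorem of \cite{dksv3} is the case $m=3$ of part (ii). The next
result shows that the condition on $G$ in part (i) cannot be weakened in any
dimension, even for hypersurfaces.

\begin{theorem}\label{examples}
Let $m\geq3$ and $\kappa\in\{-1,0\}$, and assume that
$\int_0^\infty dt/G(t)<\infty$. Then there is a complete minimal hypersurface
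$f\colon M^m\to\Q_\kappa^{m+1}$ with $\nu\geq m-2$ and $s\geq-KG(r)^2$ for
some constant $K$, with the following property: on an open dense subset
$\nu=m-2$ and the orthogonal complement of the relative nullity is nowhere
integrable. In particular, no open piece of $f$ is totally geodesic, or part
of a generalized cone or of a cylinder over a surface.
\end{theorem}

Thus a lower bound for $s$ of order $-r^2(\log r)^2$ gives rigidity and one
of order $-r^2(\log r)^{2+\epsilon}$ does not. It is remarked in
\cite{dksv3}, without details or curvature estimates, that a local
parametrization can be used to produce complete examples in $\Hy^n$ other
than generalized cones. By Theorem \ref{main}, the Omori-Yau principle fails
on every such example.

Hasanis, Savas-Halilaj and Vlachos \cite{hsv1} asked whether every complete
minimal hypersurface of $\R^4$ with zero Gauss-Kronecker curvature is a
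cylinder. The existence of a complete noncylindrical minimal $M^3\to\R^n$
with $\nu\geq1$, in any codimension, is posed as an open problem in
\cite{dksv1}. The case $\kappa=0$, $m=3$ of Theorem \ref{examples} settles
both questions. We know of no earlier solution.

For $m=3$, the argument in \cite{dksv3} rests on the harmonicity of the two
components of the splitting tensor and on Yau's gradient estimate. Here we
encode the splitting tensor in a complex vector field. It satisfies a
nonlinear elliptic equation, from which we obtain a one-parameter family of
functions whose suprema cannot be both positive and small. A continuity
argument in the parameter then replaces the gradient estimate. The examples
are obtained by perturbing a pair of holomorphic functions of prescribed
growth on the disk.

\section{Preliminaries}

Manifolds are connected, and $\Hy^n$ is the hyperboloid of curvature $-1$ in
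the Lorentzian space $\Lo^{n+1}$. Let $f\colon M^m\to\Hy^n$ be an isometric
immersion with second fundamental form $\alpha$. The kernel of $\alpha$ at
$x$ is the \emph{relative nullity subspace}, and $\nu(x)$ is its dimension.
Where $\nu$ is constant these subspaces form a smooth totally geodesic
distribution. If $f$ is minimal, then $f$ and the metric are real analytic,
and the Gauss equation gives
\be\label{gauss}
s=-m(m-1)-\|\alpha\|^2\quad\text{and}\quad
\mathrm{Ric}\geq-(m-1)-\|\alpha\|^2\geq s.
\ee

Let $\D$ be a smooth totally geodesic distribution contained in the relative
nullity. The letters $S,T$ denote sections of $\D$. For $X\in TM$ we write
$D_XT$ for the $\D$-component of $\n_XT$. The \emph{splitting tensor}
$C_T\colon\D^\perp\to\D^\perp$ is defined by
$$
\n_XT=D_XT-C_TX,\quad X\in\D^\perp.
$$
Differentiating $C$ with the connections induced on $\D$ and $\D^\perp$, one
has the standard equations (see \cite{dt} or \cite[Section 1]{dksv3})
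\begin{align}
(\n_SC)_T&=C_TC_S-\<S,T\>I,\label{E1}\\
(\n_XC)_TY&=(\n_YC)_TX,\label{E2}\\
(\n_T\alpha)(X,Y)&=\alpha(C_TX,Y)\label{E3}
\end{align}
for $X,Y\in\D^\perp$. The Gauss equation gives $R(X,Y)S=0$ for such $X,Y$.
The $\D$-component of this identity says that the curvature of $D$ satisfies
\be\label{E4}
\<R^D(X,Y)S,T\>=\<C_SY,C_TX\>-\<C_SX,C_TY\>.
\ee

The \emph{Omori-Yau maximum principle} holds on $M^m$ if every
$\varphi\in C^2(M)$ with $\sup\varphi<\infty$ admits a sequence of points
$x_j$ with
$$
\varphi(x_j)\to\sup\varphi,\qquad\|\n\varphi\|(x_j)\to0,\qquad
\limsup\Delta\varphi(x_j)\leq0.
$$
We call $\{x_j\}$ an \emph{Omori-Yau sequence} for $\varphi$.

\begin{proposition}\label{oy}
The Omori-Yau maximum principle holds on every properly immersed minimal
submanifold of $\Hy^n$. It also holds on every complete manifold with
$\mathrm{Ric}\geq-KG(r)^2$, provided $\int_0^\infty dt/G(t)=\infty$.
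\end{proposition}

\proof See \cite[Example 1.14]{prs} and \cite{bor}, respectively.\qed

The examples depend on the following theorem of Abakumov and Doubtsov, whose
prototype is due to Ramey and Ullrich \cite{ru}. We denote by $\Omega$ the
open unit disk in $\Cx$.

\begin{proposition}\label{ad}
Let $\varpi\colon[0,1)\to(0,\infty)$ be continuous, nondecreasing and
unbounded, and assume that $\log\varpi(x)$ is a convex function of $\log x$.
Then there are a holomorphic map $\psi\colon\Omega\to\Cx^2$ and a constant
$K>0$ such that $K^{-1}\varpi(|z|)\leq|\psi(z)|\leq K\varpi(|z|)$ on $\Omega$.
\end{proposition}

\proof See \cite[Theorem 1.2]{ad}.\qed

\section{Generalized cones}

It is convenient to describe the cones in Theorem \ref{main} by means of two
decompositions $\Hy^n=B^{n-k}\times\Hy^k$ in which the metric is a warped
product $\varrho^2\<\,,\,\>_B+\<\,,\,\>_{\Hy^k}$, with $\varrho$ a function on
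$\Hy^k$.
\begin{itemize}
\item[(E)] Let $W\subset\Lo^{n+1}$ be a spacelike subspace of dimension $k$
and let $B=\Hy^n\cap W^\perp$. Write the points of $\Hy^k$ as $(y_0,y)$ with
$y\in W$ and $y_0=(1+\|y\|^2)^{1/2}$, and identify $(p,(y_0,y))$ with
$y_0p+y$. Here $\varrho=y_0\geq1$.
\item[(H)] In the upper half-space model take $B=\R^{n-k}$ and
$\Hy^k=\R^{k-1}\times(0,\infty)$, so that $1/\varrho$ is the last coordinate.
Let $W\subset\Lo^{n+1}$ be the degenerate $k$-dimensional subspace spanned by
$\R^{k-1}$ and the null line that represents the point at infinity.
\end{itemize}
In both cases the fiber $\{p\}\times\Hy^k$ through a point $x\in\Hy^n$ is
$\Hy^n\cap(\R x\oplus W)$. Up to an isometry of $\Hy^n$, every positive
semidefinite subspace of $\Lo^{n+1}$ of dimension $k$, $0<k<n$, occurs as
$W$. Fix $o\in\Hy^k$ with $\varrho(o)>1$. The slice $B\times\{o\}$ is an
equidistant submanifold in case (E) and a horosphere in case (H), and the
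fibers are the images of its normal spaces under the exponential map.

Given an immersion $g\colon L\to B$, consider
$F=g\times\id\colon L\times\Hy^k\to\Hy^n$. Its induced metric is
$\varrho^2\<\,,\,\>_L+\<\,,\,\>_{\Hy^k}$. The factor $\Hy^k$ is tangent to the
relative nullity, and $\alpha_F$ agrees with $\alpha_g$ on $TL$. Hence $F$ is
minimal if and only if $g$ is, and
\be\label{norm}
\|\alpha_F\|=\|\alpha_g\|/\varrho.
\ee
If $L$ is a surface, then $F$ is the generalized cone over
$g\colon L\to B\times\{o\}$. The distribution orthogonal to its rulings is
integrable. The same is true for cones over surfaces in spheres, whose
metrics are also warped products; see \cite[Section 2]{dksv3}.

We need the following global version of a criterion in \cite{dksv3}, in which
totally geodesic points are allowed.

\begin{proposition}\label{cone}
Let $f\colon M^m\to\Hy^n$ be an isometric immersion of a complete manifold,
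and let $\D$ be a smooth totally geodesic distribution of rank $k=m-2\geq1$
on $M^m$ contained in the relative nullity. Assume that $C_T=\<v,T\>I$ for a
section $v$ of $\D$ with $\|v\|\leq1$. Then $M^m=L^2\times\Hy^k$ and
$f=g\times\id$ for a decomposition of type (E) or (H) and a complete surface
$g\colon L^2\to B$.
\end{proposition}

\proof Equations \eqref{E1} and \eqref{E2} give $D_Sv=\<v,S\>v-S$ and
$D_Xv=0$ for $X\in\D^\perp$. Therefore the $\Lo^{n+1}$-valued maps
$\xi_T=f_*T+\<v,T\>f$ satisfy
$$
d\xi_T(X)=\xi_{D_XT}\quad\text{and}\quad d\xi_T(S)=\xi_{D_ST}+\<v,T\>\xi_S.
$$
Thus the $k$-dimensional subspace $W=\{\xi_T:T\in\D(x)\}$ does not depend on
$x$. It is positive semidefinite, because
$\<\xi_T,\xi_T\>=\|T\|^2-\<v,T\>^2\geq0$. Write $f=(f_1,f_2)$ in the
decomposition $B\times\Hy^k$ given by $W$.

Since $\R f\oplus W=\R f\oplus f_*\D$, the space $f_*\D$ is the tangent space
to the fiber. So on each leaf of $\D$ the map $f_1$ is constant and $f_2$ is
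a local isometry. The leaves are complete, hence $f_2$ maps each of them
isometrically onto $\Hy^k$. It follows that $L^2=f_2^{-1}(o)$ is a closed
submanifold, hence complete, that meets each leaf exactly once, and that
$g=f_1|_L$ is an immersion. The map $\Theta\colon L^2\times\Hy^k\to M^m$,
$$
\Theta(x,y)=\exp_x\big((df_2|_{\D(x)})^{-1}\exp_o^{-1}y\big),
$$
is a smooth bijection with $f\circ\Theta=g\times\id$. As $g\times\id$ is an
immersion, $\Theta$ is a diffeomorphism.\qed

\section{The proof of Theorem \ref{main}}

In this section $f\colon M^m\to\Hy^n$ is a complete minimal submanifold with
$\nu\geq k=m-2\geq1$ that is not totally geodesic. Let $\A$ be the zero set of
$\alpha$. By analyticity $U=M^m\smallsetminus\A$ is dense, and by minimality
$\nu=k$ on $U$. Let $\D$ be the relative nullity distribution on $U$.

Choose locally an orientation of $\D^\perp$, let $J$ be the rotation by
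$\pi/2$, and put $Z=(e-iJe)/\sqrt2$ for a unit section $e$ of $\D^\perp$. All
tensors, including $\<\,,\,\>$, are extended complex multilinearly, and
$\|X\|^2=\<X,\bar X\>$. Thus $JZ=iZ$, $\<Z,Z\>=0$ and $\<Z,\bar Z\>=1$. The
first assertion of the next lemma is in \cite{dksv3}.

\begin{lemma}\label{split}
There are sections $u,v$ of $\D$ such that $C_T=\<v,T\>I+\<u,T\>J$. Setting
$c=v+iu$, we have
\be\label{first}
D_Sc=\<c,S\>c-S,\qquad D_{\bar Z}c=0,\qquad
S\|\alpha\|^2=2\<v,S\>\|\alpha\|^2.
\ee
\end{lemma}

\proof Let $A\neq0$ be a shape operator restricted to $\D^\perp$. It is
symmetric and traceless, and by \eqref{E3} so is $AC_T$. A product of two
traceless symmetric endomorphisms of a plane lies in the span of $I$ and $J$.
This applies to $C_T=A^{-1}(AC_T)$.

Now $C_TZ=\<c,T\>Z$ and $C_T\bar Z=\<\bar c,T\>\bar Z$. Since $J$ is parallel
in $\D^\perp$, the first equation in \eqref{first} is \eqref{E1}. Equation
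\eqref{E2} reads $\<D_Z\bar c,T\>\bar Z=\<D_{\bar Z}c,T\>Z$, which gives the
second. The third follows from \eqref{E3}, because
$\operatorname{tr}(A^2J)=0$ for symmetric $A$.\qed

Reversing the orientation of $\D^\perp$ replaces $c$ by $\bar c$. Along a unit
speed geodesic $\gamma$ in a leaf, the function $y=\<c,\gamma'\>$ satisfies
$y'=y^2-1$. Hence
\be\label{ell}
\ell(t)=\cosh t-y(0)\sinh t\neq0\quad\text{and}\quad y=-\ell'/\ell
\ee
as long as $\gamma$ stays in the leaf. The last equation in \eqref{first}
then gives
\be\label{jacobi}
\|\alpha\|^2(\gamma(t))\,|\ell(t)|^2=\|\alpha\|^2(\gamma(0)),
\ee
a special case of a formula in \cite{cfgms}.
\medskip

Our next aim is to extend $\D$ over $\A$. As in \cite{sav}, \cite{dksv1} and
\cite{dksv3}, we do so by removing the singularities of a harmonic map. The
following observation makes this possible in any dimension.

\begin{lemma}\label{bounded}
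Every point of $M^m$ has a neighborhood $V$ such that $\|c\|$ is bounded on
$V\cap U$.
\end{lemma}

\proof The function $\|\alpha\|^2\circ\exp$ is real analytic on $TM$. Hence
the given point has a neighborhood $V$, and there is $\epsilon\in(0,1)$, such
that for all $x\in V$ and all unit vectors $T\in T_xM$ the function
$t\mapsto\|\alpha\|^2(\exp_xtT)$ extends to a holomorphic function $N$ on the
disk $|t|<\epsilon$. Take $x\in V\cap U$ and a unit vector $T\in\D(x)$, and
put $y_0=\<c,T\>$. By \eqref{jacobi}, the identity
$$
N(t)(\cosh t-y_0\sinh t)(\cosh t-\bar y_0\sinh t)=\|\alpha\|^2(x)\neq0
$$
holds for small real $t$, and therefore on the whole disk. Thus
$y_0\tanh t\neq1$ for $|t|<\epsilon$. The image of that disk under $\tanh$
contains a disk of some radius $\epsilon'>0$ about $0$, so
$|y_0|\leq1/\epsilon'$.\qed

\begin{lemma}\label{small}
The $(m-1)$-dimensional Hausdorff measure of $\A$ is zero.
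\end{lemma}

\proof By the structure theorem of \L ojasiewicz \cite[Theorem 6.3.3]{kp},
the set $\A$ is a countable union of real analytic submanifolds of dimension
less than $m$. Suppose that one of them is a hypersurface, given by $x_1=0$ in
analytic coordinates. Locally $\alpha=x_1^j\beta$, where $j\geq1$ and $\beta$
is an analytic tensor that does not vanish identically on $\{x_1=0\}$.
Dividing the Codazzi equation by $x_1^{j-1}$, we find that
$$
dx_1(X)\beta(Y,\cdot)=dx_1(Y)\beta(X,\cdot)
$$
on $\{x_1=0\}$ for all $X,Y\in TM$. So the kernel of $\beta$ contains the
hyperplane $\ker dx_1$. Since $\beta$ is symmetric and traceless, it vanishes
on $\{x_1=0\}$, a contradiction.\qed

\begin{lemma}\label{extend}
The distribution $\D$ extends smoothly to $M^m$.
\end{lemma}

\proof Let $\Pi$ be the orthogonal projection of $TU$ onto $\D$. We have
$\n_S\Pi=0$. For $X\in\D^\perp$, the symmetric endomorphism $\n_X\Pi$
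interchanges $\D$ and $\D^\perp$, and $(\n_X\Pi)T=-C_TX$. In particular
$\|\n\Pi\|^2=4\|c\|^2$. Moreover, the $\D^\perp$-component of $(\Delta\Pi)T$ is
$$
-(\n_ZC)_T\bar Z-(\n_{\bar Z}C)_TZ
=-\<D_Z\bar c,T\>\bar Z-\<D_{\bar Z}c,T\>Z=0.
$$
Hence the symmetric endomorphism $\Delta\Pi$ commutes with $\Pi$. Taking the
Laplacian of $\Pi^2=\Pi$, we obtain on $U$ that
\be\label{harm}
\Delta\Pi=2(I-2\Pi)\sum_{i=1}^m(\n_{e_i}\Pi)^2,
\ee
where $e_1,\dots,e_m$ is an orthonormal frame.

By Lemma \ref{bounded}, the tensors $\Pi$, $\n\Pi$ and $\Delta\Pi$ are bounded
near every point of $M^m$. By Lemma \ref{small}, a compact subset of $\A$ can
be covered by finitely many balls of radii $r_i$ with $\sum r_i^{m-1}$
arbitrarily small. So there are smooth functions $0\leq\chi_j\leq1$ that
vanish near this subset and satisfy $\int(1-\chi_j+\|\n\chi_j\|)\to0$.
Multiplying test sections by $\chi_j$ and integrating by parts, we see that
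$\Pi\in W^{1,\infty}_{\rm loc}(M)$ and that \eqref{harm} holds weakly on $M^m$.
The right-hand side is locally bounded, so elliptic regularity gives
$\Pi\in C^{1,1/2}_{\rm loc}$. Schauder estimates applied repeatedly to
\eqref{harm} then show that $\Pi$ is smooth.\qed

By continuity, the extended distribution has rank $k$, is totally geodesic
and lies in the relative nullity, and Lemma \ref{split} holds on all of $M^m$.
The leaves are complete, so \eqref{ell} holds for all $t\in\R$. Set
$$
h=\|c\|^2-1\quad\text{and}\quad q=1-\<c,c\>.
$$
Then $v$, $h$ and $|q|$ are globally defined. The first two are smooth, and
$|q|$ is continuous, and smooth where it does not vanish. We note that
\be\label{req}
\re q=1-\|v\|^2+\|u\|^2=h+2-2\|v\|^2.
\ee
From \eqref{first} we obtain
\be\label{grad}
S(h)=2h\<v,S\>,\quad S(q)=2q\<c,S\>,\quad\bar Z(q)=0,\quad Z(q)=-2\<D_Zc,c\>.
\ee

\begin{lemma}\label{laplace}
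We have
\be\label{Dh}
\tfrac12\Delta h=|q|^2-(k-1)h+\|D_Zc\|^2
\ee
and, at the points where $q\neq0$,
\be\label{Dq}
\tfrac12\Delta|q|=h|q|-(k-1)|q|+\frac{|\<D_Zc,c\>|^2}{|q|}.
\ee
At the points where $q=0$ we have $h=0$.
\end{lemma}

\proof We first compute the trace $\Delta c$ of
$D^2_{X,Y}c=D_XD_Yc-D_{\n_XY}c$. Let $T_1,\dots,T_k$ be an orthonormal frame
of $\D$. Differentiating the first equation in \eqref{first} gives
$$
\sum_aD^2_{T_a,T_a}c=\sum_a\big(\<D_{T_a}c,T_a\>c+\<c,T_a\>D_{T_a}c\big)
=(2\<c,c\>-k-1)c.
$$
The $\D^\perp$-component of $\n_Z\bar Z$ is a multiple of $\bar Z$. Its
$\D$-component is $c$, since $\<\n_Z\bar Z,T\>=\<\bar Z,C_TZ\>=\<c,T\>$.
Therefore
$$
D^2_{Z,\bar Z}c=-D_cc=(1-\<c,c\>)c.
$$
By \eqref{E4},
$$
D^2_{\bar Z,Z}c-D^2_{Z,\bar Z}c=R^D(\bar Z,Z)c=\<c,c\>\bar c-\|c\|^2c.
$$
The trace over $\D^\perp$ is $D^2_{Z,\bar Z}c+D^2_{\bar Z,Z}c$, and hence
\be\label{Dc}
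\Delta c=(1-k-\|c\|^2)c+\<c,c\>\bar c.
\ee

For an orthonormal frame $e_1,\dots,e_m$ of $TM$, equations \eqref{first} give
\begin{align*}
\sum_i\|D_{e_i}c\|^2&=\|c\|^4-2\re\<c,c\>+k+\|D_Zc\|^2,\\
\sum_i\<D_{e_i}c,D_{e_i}c\>&=\<c,c\>^2-2\<c,c\>+k.
\end{align*}
Adding $\re\<\Delta c,\bar c\>$ to the first sum yields \eqref{Dh}. Adding
$\<\Delta c,c\>$ to the second yields
$$
-\tfrac12\Delta q=q^2+(k-1)q.
$$
By \eqref{grad} we have $\<\n q,\n q\>=4q^2(1-q)$. So, where $q\neq0$,
\begin{align*}
\Delta\log|q|&=\re\Big(\frac{\Delta q}{q}-\frac{\<\n q,\n q\>}{q^2}\Big)
=2\re q-2(k+1),\\
\|\n\log|q|\|^2&=4\|v\|^2+2|\<D_Zc,c\>|^2/|q|^2.
\end{align*}
The sum of these two expressions is $\Delta|q|/|q|$, and \eqref{Dq} follows
from \eqref{req}.

Finally, where $q=0$ we have $\<u,v\>=0$ and $\|v\|^2=1+\|u\|^2$. The geodesic
with initial velocity $v/\|v\|$ has $y(0)=\|v\|$. Since $\ell$ in \eqref{ell}
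has no real zero, $\|v\|\leq1$. Thus $u=0$, $\|v\|=1$ and $h=0$.\qed

\begin{lemma}\label{cbound}
If the Omori-Yau maximum principle holds on $M^m$, then $\|c\|$ is bounded.
\end{lemma}

\proof Otherwise $\varphi=-(h+2)^{-1/2}$ has supremum zero, and $h\to\infty$
along an Omori-Yau sequence for $\varphi$. By \eqref{grad} we have
$\|\n\varphi\|\geq(h+2)^{-3/2}|h|\,\|v\|$, so $\|v\|^2/h\to0$ along the
sequence. Then \eqref{req} gives $\liminf|q|/(h+2)\geq1$. On the other hand,
\eqref{Dh} gives
$$
\frac{|q|^2-(k-1)h}{(h+2)^2}\leq\frac{\Delta h}{2(h+2)^2}
=|\varphi|\Delta\varphi+3\|\n\varphi\|^2,
$$
and in the limit we get $1\leq0$.\qed

\noindent\emph{Proof of Theorem \ref{main}:}
By Lemma \ref{cbound} the functions $h$ and $|q|$ are bounded. For
$\tau\in(-1,1)$ put
$$
\Psi_\tau=h+\tau|q|\quad\text{and}\quad a(\tau)=\sup\Psi_\tau.
$$
The function $a$ is finite and Lipschitz. We claim that if $a(\tau)>0$, then
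\be\label{gap}
(k-1)\,a(\tau)\geq\frac{1-|\tau|}{4}\quad\text{and}\quad(1+\tau)\sup|q|>1.
\ee

By the last assertion of Lemma \ref{laplace}, we have $q\neq0$ on the open set
$\{\Psi_\tau>0\}$, so $\Psi_\tau$ is smooth there. Let $\chi$ be a smooth
nondecreasing function with $\chi(t)=0$ for $t\leq a(\tau)/3$ and $\chi(t)=t$
for $t\geq2a(\tau)/3$. Then $\chi\circ\Psi_\tau$ is smooth on $M^m$. Let
$\{x_j\}$ be an Omori-Yau sequence for it. For large $j$ we have
$\chi\circ\Psi_\tau=\Psi_\tau$ near $x_j$. By \eqref{grad},
$$
S(\Psi_\tau)=2\Psi_\tau\<v,S\>,
$$
and hence $\|v\|(x_j)\to0$. We may thus assume that $\|v\|^2\leq1/2$ at $x_j$.
At these points \eqref{req} gives
$$
|q|\geq1/2\quad\text{and}\quad|q|\geq h+1=\|c\|^2.
$$
The inequality $|q|\geq1-\|c\|^2=-h$ always holds, so $|h|\leq|q|$ at $x_j$.
The Cauchy-Schwarz inequality gives $|\<D_Zc,c\>|^2\leq|q|\,\|D_Zc\|^2$ there.
By Lemma \ref{laplace}, at $x_j$ we have
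\begin{align*}
\tfrac12\Delta\Psi_\tau
&=|q|^2+\tau h|q|-(k-1)\Psi_\tau+\|D_Zc\|^2+\tau\frac{|\<D_Zc,c\>|^2}{|q|}\\
&\geq\frac{1-|\tau|}{4}-(k-1)\Psi_\tau,
\end{align*}
and also $\Psi_\tau\leq(1+\tau)|q|-1$. Letting $j\to\infty$ proves \eqref{gap}.

The set $\{\tau\in(-1,1):a(\tau)>0\}$ is open. It is closed in $(-1,1)$ by the
first inequality in \eqref{gap}, and by the second it contains no $\tau$ close
to $-1$. Hence it is empty. Letting $\tau\to1$, we conclude that $h+|q|\leq0$
on $M^m$. In particular $h\leq0$, and
$$
2\|u\|^2=h+\re q\leq0.
$$
Thus $C_T=\<v,T\>I$ with $\|v\|\leq1$. By Proposition \ref{cone} we have
$f=g\times\id$ for a complete surface $g$, which is minimal because $f$ is.\qed

\noindent\emph{Proof of Corollary \ref{cor}:}
Part (i) follows from \eqref{gauss}, Proposition \ref{oy} and Theorem
\ref{main}. In part (ii) we therefore have $f=g\times\id$ with
$\alpha_g\not\equiv0$, and $\|\alpha_g\|/\varrho$ is bounded by \eqref{gauss}
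and \eqref{norm}. This excludes case (H), where $\inf\varrho=0$. It also shows
that $\|\alpha_g\|$, and hence the Gauss curvature of $g$, is bounded.\qed

\section{The proof of Theorem \ref{examples}}

We first reduce the construction to an elliptic system on the disk $\Omega$.
Let $\Delta_0=4\partial_z\partial_{\bar z}$, let $dA$ be the Euclidean area
form, and put $d^c=i(\bar\partial-\partial)$. Then
\be\label{dc}
dd^c\phi=\Delta_0\phi\,dA,\qquad d^c\phi\wedge dz=i\,d\phi\wedge dz,\qquad
dz\wedge d\bar z=-2i\,dA.
\ee
Define
$$
\begin{array}{llll}
\Phi(\zeta)=\cosh\zeta,&F_1(b)=\cos2b,&F_2(b)=\sin2b&\text{if }\kappa=-1,\\[2pt]
\Phi(\zeta)=\zeta,&F_1(b)=-1,&F_2(b)=-2b&\text{if }\kappa=0.
\end{array}
$$
In both cases, at $\zeta=t+ib$ we have
\be\label{Phi}
\Phi''=-\kappa\Phi,\qquad F_1(b)=-\kappa|\Phi|^2-|\Phi'|^2,\qquad
F_2(b)=-2\im(\Phi\,\overline{\Phi'}).
\ee

\begin{lemma}\label{frame}
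Let $\lambda\colon\Omega\to(0,\infty)$ and $b\colon\Omega\to(0,\pi/2)$ be
smooth, let $Q$ be holomorphic on $\Omega$, and assume that
\be\label{system}
\Delta_0\log\lambda=\lambda^2F_1(b)+|Q|^2/\lambda^2,\qquad
\Delta_0b=\lambda^2F_2(b).
\ee
Then there is a minimal immersion $f\colon\Omega\times\R\to\Q^4_\kappa$ with
induced metric
\be\label{metric}
(dt+d^cb)^2+\lambda^2|\Phi(t+ib)|^2|dz|^2
\ee
and principal curvatures $0$ and $\pm|Q|/(\lambda^2|\Phi(t+ib)|)$. The field
$\partial_t$ lies in the relative nullity, and its orthogonal complement is
nowhere integrable.
\end{lemma}

\proof On $\Omega\times\R$ consider the real $1$-forms $\vartheta=dt+d^cb$ and
$\omega=d^c\log\lambda$, and the complex $1$-forms
$$
\theta=\lambda\Phi(t+ib)\,dz,\qquad\eta=\lambda\Phi'(t+ib)\,dz,\qquad
\beta=\lambda^{-1}Q\,dz.
$$
We look for a map $f$ into $\R^4$ or $\Hy^4\subset\Lo^5$ and an orthonormal
frame $e_1,e_2,T,N$ of $\Q^4_\kappa$ along $f$ such that, with $E=e_1-ie_2$,
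\begin{align*}
df&=\vartheta\,T+\re(\theta E),&dT&=-\kappa\vartheta f+\re(\eta E),\\
dN&=-\re(\bar\beta E),&dE&=i\omega E-\kappa\bar\theta f-\bar\eta\,T+\beta N.
\end{align*}
The coefficients define a $1$-form with values in the Lie algebra of the
isometry group of $\Q^4_\kappa$. Its Maurer-Cartan equations are
\begin{gather*}
\re(\theta\wedge\beta)=\re(\eta\wedge\beta)=0,\\
d\theta=\vartheta\wedge\eta-i\omega\wedge\theta,\qquad
d\eta=-\kappa\vartheta\wedge\theta-i\omega\wedge\eta,\qquad
d\beta=i\omega\wedge\beta,\\
2i\,d\omega=\kappa\theta\wedge\bar\theta+\eta\wedge\bar\eta-\beta\wedge\bar\beta,
\qquad d\vartheta=-\re(\theta\wedge\bar\eta).
\end{gather*}
The first line is clear. By \eqref{dc} we have
$\vartheta\wedge dz=d(t+ib)\wedge dz$ and
$-i\omega\wedge dz=d\log\lambda\wedge dz$. These give the second line, since
$\Phi''=-\kappa\Phi$ and $Q$ is holomorphic. By \eqref{dc} and \eqref{Phi},
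the third line is \eqref{system}. As $\Omega\times\R$ is simply connected,
$f$ and the frame exist.

The induced metric is $\vartheta^2+|\theta|^2$, which is positive definite
because $\Phi(t+ib)\neq0$. The second fundamental form is
$-\<df,dN\>=\re(\theta\beta)$. It annihilates $\partial_t$ and has the stated
eigenvalues. The orthogonal complement of $\partial_t$ is $\ker\vartheta$, and
$\vartheta\wedge d\vartheta=\lambda^2F_2(b)\,dt\wedge dA$ has no zeros.\qed

From now on $\int_0^\infty dt/G(t)<\infty$, and $K$ denotes positive constants
that may change from line to line. We replace $1/G$ by the more regular
function
$$
\sigma(t)=\sigma_0\int_0^\infty\frac{1+\xi}{(1+\xi+t)^2}\,\frac{d\xi}{G(\xi)},
\qquad t\geq0,
$$
with $\sigma_0>0$ chosen so that $\sigma(0)=1/8$. It is smooth, positive,
decreasing and convex, and it satisfies
\be\label{sigma}
\int_0^\infty\sigma\,dt<\infty,\qquad
|\sigma'|\leq\frac{2\sigma}{1+t}\leq\frac14,\qquad\frac1\sigma\leq KG.
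\ee
The first property follows from Fubini's theorem and the second by
differentiating under the integral sign. For the third, integrating only over
$[0,t]$ gives $\sigma(t)\geq\sigma_0/(8G(t))$ when $t\geq1$.

Define an increasing diffeomorphism $\rho\colon[0,1)\to[0,\infty)$ and
functions $\delta,\mu,w$ on $[0,1)$ by
$$
\int_0^{\rho(x)}\frac{dt}{\sigma(t)}=-\log(1-x),\qquad\delta=1-x,\qquad
\mu=\sigma\circ\rho,\qquad w=\rho'=\frac\mu\delta.
$$
We also regard them as radial functions on $\Omega$. We have
$$
(\log\mu)'=\sigma'(\rho)/\delta\quad\text{and}\quad
(\log w)'=(1+\sigma'(\rho))/\delta.
$$
Hence $\mu$ is decreasing, $\mu\delta^{-1/4}$ is nondecreasing, and $\log w$
is increasing, unbounded and convex. Moreover,
\be\label{int}
\int_0^1w\,dx=\infty\quad\text{and}\quad
\int_0^1\mu w\,dx=\int_0^\infty\sigma\,dt<\infty.
\ee
We shall solve \eqref{system} with $\lambda$ comparable to $w$. The first
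relation in \eqref{int} will give completeness, and the second will keep $b$
close to a constant.

Let $\mathcal X$ be the Banach space of real functions $\phi\in C^1(\Omega)$
with $\phi(0)=0$, and $\mathcal Y$ that of real functions $F\in C^0(\Omega)$,
for which the respective norms
$$
\|\phi\|_{\mathcal X}=\sup\frac{|\phi_z|}{\mu w}\quad\text{and}\quad
\|F\|_{\mathcal Y}=\sup\frac{|F|}{w^2}
$$
are finite. Integrating along radii and using \eqref{int}, we get
\be\label{sup}
\sup|\phi|\leq K\|\phi\|_{\mathcal X}.
\ee

\begin{lemma}\label{inverse}
There is a bounded linear operator $\mathcal T\colon\mathcal Y\to\mathcal X$
such that $(\mathcal TF)_{z\bar z}=F$ in the sense of distributions.
\end{lemma}

\proof We use a weighted Cauchy kernel of a classical type; cf.\ \cite{ba}. Put
$$
P(z)=\frac1\pi\int_\Omega\frac{F(\zeta)}{z-\zeta}
\Big(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Big)^2dA(\zeta).
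$$
Since $|F(\zeta)|(1-|\zeta|^2)^2\leq4\|F\|_{\mathcal Y}\,\mu(\zeta)^2$ is
bounded, $P$ is continuous on $\Omega$. The factor in parentheses is
holomorphic in $z$ and equals $1$ at $z=\zeta$, so $P_{\bar z}=F$.

The number $d=|1-\bar\zeta z|$ is at least as large as each of $\delta(z)$,
$\delta(\zeta)$ and $|z-\zeta|$. The monotonicity of $\mu$ and of
$\mu\delta^{-1/4}$ therefore gives $\mu(\zeta)\leq\mu(z)(d/\delta(z))^{1/4}$.
Hence
$$
|P(z)|\leq\frac{4\|F\|_{\mathcal Y}\,\mu(z)^2}{\pi\,\delta(z)^{1/2}}
\int_\Cx\frac{dA(\zeta)}{|z-\zeta|\max\{\delta(z),|z-\zeta|\}^{3/2}}
=24\|F\|_{\mathcal Y}\,\mu(z)w(z).
$$
Because $F$ is real, the continuous $1$-form $P\,dz+\bar P\,d\bar z$ is weakly
closed. Let $\mathcal TF$ be its primitive that vanishes at $0$. Then
$(\mathcal TF)_z=P$, and the lemma follows.\qed

If $\psi\colon\Omega\to\Cx^2\smallsetminus\{0\}$ is holomorphic, then
$\lambda=|\psi|^2$ and $Q=2\det(\psi,\psi_z)$ solve the first equation in
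\eqref{system} with $F_1$ replaced by $0$. This is the spinor form of the
Weierstrass representation of minimal surfaces in $\R^3$. We take $\psi$ from
Proposition \ref{ad}, whose proof uses lacunary series; such series were
applied to complete minimal surfaces by Brito \cite{bri}. To produce the term
$\lambda^2F_1(b)$, we measure $\psi$ with a Hermitian metric that solves an
equation of vortex type; cf.\ \cite{bra}.

\begin{lemma}\label{solve}
The system \eqref{system} has a smooth solution on $\Omega$, with $Q$
holomorphic and not identically zero, such that
$$
1/2\leq b\leq3/2,\qquad K^{-1}w\leq\lambda\leq Kw,\qquad|Q|/\lambda^2\leq K/\mu.
$$
\end{lemma}

\proof As $\log w$ is increasing and convex in $x$, it is also convex in
$\log x$. Proposition \ref{ad} applied to $\sqrt w$ gives a holomorphic column
vector $\psi\colon\Omega\to\Cx^2$ with
\be\label{psi}
K^{-1}w\leq|\psi|^2\leq Kw\quad\text{and}\quad|\psi_z|\leq K\sqrt w/\delta.
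\ee
The second estimate is Cauchy's inequality on the disk of radius $\delta(z)/2$
about $z$, on which $w\leq2w(z)$.

For small $\epsilon>0$ we look for a positive definite Hermitian $2\times2$
matrix function $H$ and a real function $b$ such that, with
$\Lambda=\psi^*H\psi$,
\be\label{vortex}
\begin{aligned}
H_{z\bar z}&=H_{\bar z}H^{-1}H_z
+\tfrac14\epsilon^2F_1(b)\Lambda\,(2H\psi\psi^*H-\Lambda H),\\
b_{z\bar z}&=\tfrac14\epsilon^2F_2(b)\Lambda^2.
\end{aligned}
\ee
The first right-hand side is Hermitian. So $Y=(H-I,b-1)$ has five real
components, and \eqref{vortex} is a real system $Y_{z\bar z}=\mathcal N(Y)$.
Each component of $\mathcal N(Y)$ is the sum of a quadratic form in the first
derivatives of $Y$ and of $\epsilon^2$ times a quartic form in
$(\psi,\bar\psi)$. The coefficients of these forms are smooth functions of $Y$
near $Y=0$.

Let $Y,Y'$ lie in the closed ball of radius $\epsilon$ in $\mathcal X^5$. By
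\eqref{sup} we have $|Y|,|Y'|\leq K\epsilon$. Using \eqref{sup} again, together
with $|Y_z|\leq K\epsilon w$ and $|\psi|^4\leq Kw^2$, we obtain for small
$\epsilon$ that
$$
\|\mathcal N(Y)\|_{\mathcal Y}\leq K\epsilon^2\quad\text{and}\quad
\|\mathcal N(Y)-\mathcal N(Y')\|_{\mathcal Y}\leq K\epsilon\|Y-Y'\|_{\mathcal X},
$$
with $K$ independent of $\epsilon$. Fix $\epsilon$ so small that
$\mathcal T\circ\mathcal N$ is a contraction of this ball into itself, and that
$I/2\leq H\leq2I$ and $|b-1|\leq1/2$ for all its elements. The fixed point is a
$C^1$ weak solution of \eqref{vortex}, and it is smooth by elliptic regularity.
From here on, constants may depend on $\epsilon$.

By \eqref{vortex}, the matrix $R=(H^{-1}H_z)_{\bar z}$ equals
$\frac14\epsilon^2F_1(b)\Lambda(2\psi\psi^*H-\Lambda I)$. Thus
$$
\operatorname{tr}R=0\quad\text{and}\quad
R\psi=\tfrac14\epsilon^2F_1(b)\Lambda^2\psi.
$$
The first identity says that $\log\det H$ is harmonic, so $\det H=|p|^2$ for a
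holomorphic function $p$. Put
$$
\chi=\psi_z+H^{-1}H_z\psi,\qquad\lambda=\epsilon\Lambda,\qquad
Q=2\epsilon\,p\det(\psi,\chi).
$$
Since $\chi_{\bar z}=R\psi$ is a multiple of $\psi$, the function $Q$ is
holomorphic. We have $\Lambda_z=\psi^*H\chi$ and
$\Lambda_{z\bar z}=\chi^*H\chi+\psi^*HR\psi$. The Gram determinant of
$\psi,\chi$ with respect to $H$ is
$$
\Lambda\,\chi^*H\chi-|\psi^*H\chi|^2=\det H\,|\det(\psi,\chi)|^2.
$$
Therefore
$$
\Delta_0\log\lambda=\frac{4\det H\,|\det(\psi,\chi)|^2}{\Lambda^2}
+\frac{4\psi^*HR\psi}{\Lambda}=\frac{|Q|^2}{\lambda^2}+\lambda^2F_1(b).
$$
This and the second equation in \eqref{vortex} give \eqref{system}.

The bounds for $\lambda$ follow from \eqref{psi}. Since
$|H_z|\leq K\mu w\leq K/\delta$, we also get $|\chi|\leq K\sqrt w/\delta$.
Hence $|Q|/\lambda^2\leq K/(w\delta)=K/\mu$.

If $Q$ vanished identically, then
$\log\lambda-\frac14\mathcal T(\lambda^2F_1(b))$ would be harmonic. By
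\eqref{sup} it would tend to $+\infty$ as $|z|\to1$, contradicting the minimum
principle.\qed

\noindent\emph{Proof of Theorem \ref{examples}:}
Let first $m=3$. Since $3/2<\pi/2$, Lemma \ref{frame} applies to the solution
given by Lemma \ref{solve}. It yields a minimal immersion $f$ of
$M^3=\Omega\times\R$ into $\Q^4_\kappa$ with $\nu\geq1$. On the open dense set
where $Q\neq0$ we have $\nu=1$, and there the orthogonal complement of the
relative nullity is nowhere integrable.

In both cases $|\Phi(t+ib)|\geq\cos(3/2)>0$. So there is $\epsilon_0\in(0,1)$
such that the metric \eqref{metric} is at least
$$
(dt+d^cb)^2+\epsilon_0^2w^2|dz|^2.
$$
Since $w=\rho'$, the distance to the point $(0,0)$ satisfies
\be\label{dist}
r(z,t)\geq\epsilon_0\,\rho(|z|).
\ee
Hence the curves of length at most $r_0$ that start at $(0,0)$ project into a
fixed compact subset of $\Omega$. There $|d^cb|\leq K|dz|$, so $t$ is uniformly
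bounded along these curves. Thus bounded subsets of $M^3$ are relatively
compact, and $M^3$ is complete.

By \eqref{sigma}, the function $(1+t)^2\sigma(t)$ is nondecreasing. Together
with \eqref{dist}, this gives
$$
\mu=\sigma(\rho)\geq\sigma(r/\epsilon_0)\geq\epsilon_0^2\,\sigma(r).
$$
It now follows from Lemmas \ref{frame} and \ref{solve} and from \eqref{sigma}
that
\be\label{final}
\|\alpha\|\leq KG(r).
\ee

For $m>3$ take $f\times\id$, defined on $M^3\times\R^{m-3}$ if $\kappa=0$, and
on $M^3\times\Hy^{m-3}$ if $\kappa=-1$. In the latter case we use the
decomposition $\Hy^{m+1}=\Hy^4\times\Hy^{m-3}$ of type (E). This is a minimal
hypersurface whose relative nullity is the sum of that of $f$ and the tangent
space to the second factor. So $\nu\geq m-2$, and the assertion on
nonintegrability is inherited from $f$. Since $\varrho\geq1$, the induced
metric is at least the product metric. Hence it is complete, and the projection
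onto $M^3$ does not increase distances. By \eqref{norm} and the monotonicity of
$G$, the estimate \eqref{final} remains valid.

Finally, in every dimension $s=\kappa m(m-1)-\|\alpha\|^2\geq-KG(r)^2$, because
$G\geq G(0)>0$. The last assertion of the theorem holds since the distribution
orthogonal to the rulings of a generalized cone or of a cylinder is
integrable.\qed

\end{document}
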